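\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\LL{\mathcal L}
\newcommand\Cy{\mathcal C}
\newcommand\N{\mathcal N}
\newcommand\E{\mathcal E}
\newcommand\ub{\bar u}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{Gaussian Estimates and Nonlinear Stability for Pulsating Fronts of Periodic Parabolic Systems\\ \textit{The case of an arbitrary direction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that spectral stability implies nonlinear stability for moving pulsating fronts of semilinear parabolic systems with periodic coefficients on $\R^d$, $d\ge2$. No comparison principle is assumed, and the direction of propagation need be neither rational nor Diophantine. Small bounded perturbations remain small and are described by a viscous Hamilton--Jacobi equation. Those which are integrable along the front decay at the optimal rate $t^{-(d-1)/2}$ with a Gaussian profile. We also obtain a local limit theorem for the Green's function. The spectral hypothesis is verified for monotone bistable and ignition fronts in arbitrary smooth periodic media, and for weakly periodic perturbations of stable fronts and pulses of systems.
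\end{abstract}

\section{Introduction and Main Results}

This article concerns the stability of fronts travelling through a periodic medium. We consider
\begin{equation}\label{eq:PDE}
\partial_tu=\A u+f(x,u),\qquad \A=\sum_{|\beta|\le 2m}A_\beta(x)\partial_x^\beta,
\end{equation}
for $u(t,x)\in\R^N$ and $x\in\R^d$, $d\ge2$. The real matrices $A_\beta$ and the nonlinearity $f$ are smooth and $\Z^d$-periodic in $x$. The system is parabolic: for real $\xi\neq0$, the eigenvalues of $\sum_{|\beta|=2m}A_\beta(x)(i\xi)^\beta$ have negative real part.

In such media, planar travelling waves are replaced by pulsating fronts \cite{X00,BH}. Their stability has been studied mainly for equations with a comparison principle. See \cite{X91,DHZ,Sh} for bistable equations and \cite{HR,MOZ,DLX} for monostable equations and systems. For general systems with \emph{constant} coefficients, nonlinear stability was deduced from spectral stability by T.~Kapitula \cite{Ka} for localized perturbations, and recently by B.~de Rijk and J.~van Winden \cite{RW} for bounded ones. To our knowledge, no such theorem is available for moving pulsating fronts on $\R^d$, $d\geq 2$.

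The main obstacle is the direction of propagation. If it is irrational, the linearization in the moving frame is only quasi-periodic, both in time and along the front. There is then no period map and no transverse Bloch transform. The closest earlier results, those of A.~Hoffman, H.~J.~Hupkes and E.~Van Vleck \cite{HHV} and of M.~Juki\'c and Hupkes \cite{JH} on lattice equations, are restricted to rational directions, and the irrational case is left for future work in \cite[Section 7]{HHV}. Here we settle the stability problem for \eqref{eq:PDE} in all directions.

\subsection{Pulsating Fronts and Their Floquet Operators}

Fix $p\in\R^d\setminus\{0\}$ and put
\[
s=t-p\cdot x,\qquad \Cy=\R\times(\R^d/\Z^d),\qquad n=d-1 .
\]
We write $y$ for the orthogonal projection of $x$ onto $p^\perp\cong\R^n$. A \textbf{pulsating front} is a bounded, smooth, non-stationary solution
\[
\ub(t,x)=U(s,x),\qquad U:\Cy\to\R^N,
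\]
such that $U(s,\cdot)\to u_\pm$ uniformly as $s\to\pm\infty$. It moves in the direction $p/|p|$ with speed $1/|p|$. The limits $u_\pm$ are periodic steady states and may coincide.

To include combustion fronts, we allow a weight $\rho(s)=1+e^{-bs}$ with $b\ge0$. Our standing hypothesis is:
\begin{itemize}
\item[(H)] The function $\rho\,(U-u_-)$ is bounded, and the semigroups generated by
\[
\A+f_u(x,u_+)\qquad\text{and}\qquad e^{bp\cdot x}\big(\A+f_u(x,u_-)\big)e^{-bp\cdot x}-b
\]
decay exponentially on $L^\infty(\R^d)$.
\end{itemize}
For $b=0$, this simply says that $u_\pm$ are linearly stable.

Let $\LL=\partial_t-\A-f_u(x,\ub)$. For a function $W=W(s,x)$ on $\Cy$ and $\omega\in\mathbb C^d$, define
\[
L(\omega)W=e^{-i\omega\cdot x}\LL\big(e^{i\omega\cdot x}W\big).
\]
Thus $(L(\omega)+\gamma)W=0$ exactly when $e^{\gamma t+i\omega\cdot x}W$ solves the linearized equation. A smooth $W$ is \textbf{admissible} if $\rho W$ is bounded. It is \textbf{localized} if $\rho W$ and all its derivatives are $O(e^{-a|s|})$, where $a>0$ is fixed in Section \ref{sec:Tech}. By (H) and parabolic regularity, $U_s=\partial_t\ub$ is an admissible solution of $L(0)W=0$. Consider the conditions:
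\begin{itemize}
\item[(S1)] For $\omega\in\R^d$ and real $\gamma\ge0$, the equation $(L(\omega)+\gamma)W=0$ has a non-zero admissible solution only if $\gamma=0$ and $\omega\in2\pi\Z^d$.
\item[(S2)] The admissible solutions of $L(0)W=0$ are the multiples of $U_s$, and $L(0)W=U_s$ has no admissible solution.
\end{itemize}
Complex $\gamma$ need no separate treatment, because
\begin{equation}\label{eq:Gauge}
e^{i\sigma s}L(\omega)e^{-i\sigma s}=L(\omega+\sigma p)-i\sigma .
\end{equation}
In other words, the temporal frequency can be absorbed into $\omega$, which ranges over a compact torus. This is why no small divisors will appear.

The next proposition is proved in Section \ref{sec:Tech}. We denote by $\la\cdot,\cdot\ra$ the bilinear pairing on $\Cy$.

\begin{proposition}\label{prop:Eig}
Assume (H) and (S2). There are $\lambda(\omega)$, $W(\omega)$ and $W^*(\omega)$, holomorphic near $0\in\mathbb C^d$, with $\lambda(0)=0$, $W(0)=U_s$ and
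\[
(L(\omega)+\lambda)W=0,\qquad (L(\omega)^\top+\lambda)W^*=0,\qquad\la W^*,W\ra=1 .
\]
The functions $\rho W$ and $\rho^{-1}W^*$, and all their derivatives, are $O(e^{-a|s|})$ uniformly in $\omega$. For real $\omega$, replacing $\omega$ by $-\omega$ conjugates $\lambda$, $W$ and $W^*$.

Put $U^*=W^*(0)$. If $F$ is real and localized and $\la U^*,F\ra=0$, then $L(0)Z=F$ has a real localized solution.
\end{proposition}

For $\eta\in p^\perp$, we therefore have
\[
\lambda(\eta)=i\alpha\cdot\eta-\eta\cdot\Sigma\eta+O(|\eta|^3),\qquad
W(\eta)=U_s+i\eta_jW_j-\eta_j\eta_kW_{jk}+O(|\eta|^3),
\]
with $\alpha$, $W_j$, $W_{jk}$ and the symmetric matrix $\Sigma$ real. Repeated indices are summed from $1$ to $n$.

\begin{definition}
A pulsating front is \textbf{spectrally stable} if (H), (S1) and (S2) hold and $\Sigma$ is positive definite.
\end{definition}

In this case, we set $\Lambda=\alpha\cdot\nabla_y+\Sigma_{jk}\partial_{y_j}\partial_{y_k}$. Its heat kernel is
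\[
H_t(y)=(4\pi t)^{-n/2}(\det\Sigma)^{-1/2}\exp\Big(-\frac{(y+\alpha t)\cdot\Sigma^{-1}(y+\alpha t)}{4t}\Big).
\]

\subsection{Main Results}

Let $G(t,x;t',x')$ be the Green's function of $\LL$. We write $\tau=t-t'$, and $s',y'$ for the coordinates attached to $(t',x')$. Our first result is a local limit theorem.

\begin{theorem}\label{thm:Green}
Let $\ub$ be spectrally stable. There is $C>0$, and for every $M$ there is $C_M$, such that for $\tau\ge1$
\[
\frac{\rho(s)}{\rho(s')}\Big|G-|p|\,H_\tau(y-y')\,U_s(s,x)\,U^*(s',x')^\top\Big|
\le \frac{Ce^{-a|s|-a|s'|}}{\tau^{d/2}}\exp\Big(-\frac{|y-y'+\alpha\tau|^2}{C\tau}\Big)+\frac{C_M}{(\tau+|x-x'|)^{M}} .
\]
\end{theorem}

We measure a perturbation $v$ at time $t$ by its size along the front:
\[
v^\sharp(y_0)=\sup\{\rho(s)|v(x)|:|y-y_0|<1\},\qquad |v|_q=\|v^\sharp\|_{L^q(p^\perp)} .
\]
So $|v|_\infty=\|\rho v\|_\infty$, and $|v|_\infty\le C|v|_q$. We consider data $u_0$ for which $\rho\,(u_0-\ub(0))$ is bounded and uniformly continuous, and put $\varepsilon_q=|u_0-\ub(0)|_q$. We also write $\la t\ra=1+|t|$.

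\begin{theorem}\label{thm:Stab}
Let $\ub$ be spectrally stable. There are $\varepsilon_*,C>0$ and a real quadratic form $Q$ on $p^\perp$ with the following property. If $\varepsilon_\infty\le\varepsilon_*$, the solution of \eqref{eq:PDE} with $u(0)=u_0$ is global and
\[
|u(t)-\ub(t)|_\infty\le C\varepsilon_\infty\qquad(t\ge0).
\]
Moreover, there is a phase $\psi(t,y)$ such that $\|\nabla^k\psi(t)\|_\infty\le C\varepsilon_\infty\la t\ra^{-k/2}$ for $0\le k\le3$, and
\begin{gather*}
\big|u(t)-U(s+\psi,x)-W_j(s+\psi,x)\,\partial_j\psi\big|_\infty\le C\varepsilon_\infty\la t\ra^{-1},\\
\|\partial_t\psi-\Lambda\psi-Q(\nabla\psi)\|_\infty\le C\varepsilon_\infty\la t\ra^{-3/2}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:Decay}
Under the hypotheses of Theorem \ref{thm:Stab}, the following hold.
\begin{enumerate}
\item[(a)] If $(u_0-\ub(0))^\sharp$ vanishes at infinity, then $|u(t)-\ub(t)|_\infty\to0$.
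\item[(b)] If $\varepsilon_q<\infty$ for some $1\le q<\infty$, then $|u(t)-\ub(t)|_\infty\le C\varepsilon_q\la t\ra^{-(d-1)/(2q)}$.
\item[(c)] If $\varepsilon_1<\infty$, then $|u(t)-\ub(t)-\mathfrak m\,H_t(y)\,\partial_t\ub(t)|_\infty=o(t^{-(d-1)/2})$, where
\[
\mathfrak m=|p|\int_{\R^d}U^*(-p\cdot x,x)\cdot\big(u_0(x)-\ub(0,x)\big)\,dx+O(\varepsilon_1^2).
\]
\end{enumerate}
\end{theorem}

By (c), the rate $t^{-(d-1)/2}$ cannot be improved. Both theorems hold, with the same constants, from any initial time. For moving fronts of isotropic constant-coefficient systems we have $W_j=0$, so Theorem \ref{thm:Stab} also removes the logarithm from the error $\log(2+t)/(1+t)$ in \cite{RW}.

The following converse shows that (S1) is necessary, apart from the marginal case $\gamma=0$.

\begin{proposition}\label{prop:Inst}
Assume (H). Suppose that $(L(\omega)+\gamma)W=0$ has a non-zero admissible solution for some $\omega\in\R^d$ and $\gamma>0$. Then there is $c>0$ such that $\sup_t|u(t)-\ub(t)|_\infty\ge c$ for some data with $\varepsilon_\infty$ arbitrarily small.
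\end{proposition}

Several of our tools come from earlier work. Driving the phase by a forced Hamilton--Jacobi equation, and controlling it by the Cole--Hopf transform, is taken from \cite{RW}. Correctors similar to ours appear on lattices in \cite{JH}. The Gaussian error in Theorem \ref{thm:Green} comes from a local contour deformation, as used for convolution powers by J.-F.~Coulombel and G.~Faye \cite{CF} and, in several variables, by P.~H.~Alves, E.~Randles and J.~M.~Valdovinos \cite{ARV}; see also \cite{HZ}.

\subsection{Article Structure}

Section \ref{sec:Main} deduces the three theorems from two key lemmas. Section \ref{sec:Tech} develops the Fredholm theory of $L(\omega)$. Section \ref{sec:Key} proves the key lemmas and Proposition \ref{prop:Inst}. Section \ref{sec:Ex} verifies spectral stability for two classes of examples.

\section{Proofs of Theorems \ref{thm:Green}, \ref{thm:Stab}, and \ref{thm:Decay}}\label{sec:Main}

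Let $\ub$ be spectrally stable. Fix $r_0,\theta,K>0$ such that Proposition \ref{prop:Eig} applies for $|\omega|\le 2r_0$ and
\begin{equation}\label{eq:ReLambda}
\Re\big(\lambda(\zeta)-i\alpha\cdot\zeta\big)\le-\theta|\Re\zeta|^2+K|\Im\zeta|^2\qquad(\zeta\in\mathbb C^n,\ |\zeta|\le 2r_0).
\end{equation}
We may assume that $\Re(-\zeta\cdot\Sigma\zeta)$ obeys the same bound on all of $\mathbb C^n$. The two key lemmas are as follows.

\begin{lemma}\label{lem:Dec}
There is a real even $\chi\in C_c^\infty(\{|\eta|<r_0\})$, equal to $1$ near $0$, such that $G=G_c+R$, where
\[
G_c=\frac{|p|}{(2\pi)^n}\int_{p^\perp}\chi(\eta)e^{i\eta\cdot(y-y')+\tau\lambda(\eta)}\,W(\eta;s,x)\,W^*(\eta;s',x')^\top d\eta
\]
and $\rho(s)|R|\le C_M\,\rho(s')(\tau+|x-x'|)^{-M}$ for $\tau\ge1$ and every $M$.
\end{lemma}

\begin{lemma}\label{lem:Ker}
For $\mu\in C_c^\infty(\{|\eta|<r_0\})$, put $I(\tau,y)=(2\pi)^{-n}\int\mu(\eta)e^{i\eta\cdot y+\tau\lambda(\eta)}d\eta$ and $z=y+\alpha\tau$.
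\begin{enumerate}
\item[(i)] If $\mu=O(|\eta|^k)$ at $0$, then $|I|\le C_M\la\tau\ra^{-(n+k)/2}(1+|z|\la\tau\ra^{-1/2})^{-M}$ for $\tau\ge0$.
\item[(ii)] If $\mu$ extends holomorphically near $0$, then $|I-\mu(0)H_\tau(y)|\le C\tau^{-d/2}e^{-c|z|^2/\tau}$ for $\tau\ge1$ and $|z|\le\tau$.
\end{enumerate}
The constants are uniform when the derivatives of $\mu$, and its extension to a fixed complex neighborhood of $0$, are uniformly bounded.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Green}]
Apply Lemma \ref{lem:Ker} to the entries of $e^{a|s|+a|s'|}\rho(s)\rho(s')^{-1}\chi WW^{*\top}$, with $z=y-y'+\alpha\tau$. For $|z|\le\tau$, part (ii) and Lemma \ref{lem:Dec} give the result. For $|z|>\tau$, both $I$ and $H_\tau$ are $O(|z|^{-M})$ for every $M$. This suffices, because then $\tau+|x-x'|\le C(|z|+|s|+|s'|)$.
\end{proof}

We now turn the lemmas into operator bounds. Let $D=-i\nabla_y$, and let $\mathcal B$ be the Banach space of bounded real functions on $p^\perp$ with spectrum in $\operatorname{supp}\chi$. We shall use two standard properties of functions $\varphi$ with spectrum in a fixed ball. First, $\|\nabla\varphi\|_q\le C\|\varphi\|_q$. Second, the supremum of $|\varphi|$ over unit balls has $L^q$ norm at most $C\|\varphi\|_q$.

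For $\varphi\in\mathcal B$, define
\begin{gather*}
(J(t)\varphi)(x)=\big[W(D;s,x)\varphi\big](y),\qquad J_2\varphi=U_s\varphi+W_j\partial_j\varphi+W_{jk}\partial_j\partial_k\varphi,\\
(P(t')v)(y)=\frac{|p|}{(2\pi)^n}\int_{\R^d}\int_{p^\perp}\chi(\eta)e^{i\eta\cdot(y-y')}\,W^*(\eta;s',x')\cdot v(x')\,d\eta\,dx' .
\end{gather*}
Then $\LL J\psi=J(\partial_t\psi-\lambda(D)\psi)$, and
\begin{equation}\label{eq:Ident}
G_c(t,t')=J(t)e^{\tau\lambda(D)}P(t'),\qquad G(t,t')J(t')=J(t)e^{\tau\lambda(D)} .
\end{equation}
For $1\le q\le\infty$, $\tau\ge0$ and $\varphi\in\mathcal B$, we have
\begin{equation}\label{eq:Lin}
\begin{gathered}
\|Pv\|_q\le C|v|_q,\qquad |J\varphi|_q\le C\|\varphi\|_q,\qquad |(J-J_2)\varphi|_q\le C\|\nabla^3\varphi\|_q,\\
\|\nabla^ke^{\tau\lambda(D)}\varphi\|_q\le C\la\tau\ra^{-k/2}\|\varphi\|_q,\qquad |R(t,t')v|_q\le C_M\la\tau\ra^{-M}|v|_q .
\end{gathered}
\end{equation}
The first line follows from Proposition \ref{prop:Eig} and Taylor's formula in $\eta$. The second follows from Lemmas \ref{lem:Ker}(i) and \ref{lem:Dec}. For $\tau\le1$, one bounds $G$ and $G_c$ separately, using (P1) of Section \ref{sec:Tech}. Taylor's formula also gives, for $\varphi$ with spectrum in $\{|\eta|\le2r_0\}$,
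\begin{equation}\label{eq:Lin2}
|J\chi(D)\varphi-U_s\varphi|_q+\|(\chi(D)-1)\varphi\|_q\le C\|\nabla\varphi\|_q .
\end{equation}

Next we construct a modulated front. Put $\N(u)=\partial_tu-\A u-f(x,u)$ and
\[
\Phi[\psi]=U+W_j\,\partial_j\psi+W_{jk}\,\partial_j\partial_k\psi+Z_{jk}\,\partial_j\psi\,\partial_k\psi ,
\]
where the four profiles are evaluated at $(s+\psi(t,y),x)$. We also set
\[
r=\partial_t\psi-\Lambda\psi-Q(\nabla\psi),\qquad
B_q=\|\nabla\psi\|_\infty\big(\|\nabla^2\psi\|_q+\|\nabla\psi\|_\infty\|\nabla\psi\|_q\big).
\]

\begin{lemma}\label{lem:Ans}
There are real localized $Z_{jk}$ and a real quadratic form $Q$ with the following property. If $\psi(t)$ and $r(t)$ have spectrum in $\{|\eta|\le2r_0\}$ and $\|\psi\|_\infty+\|r\|_\infty\le\delta\le1$, then
\[
\big|\N(\Phi[\psi])-\LL J_2\psi+U_s(s,x)Q(\nabla\psi)\big|_q\le C\delta\big(\|r\|_q+\|\nabla^3\psi\|_q\big)+CB_q .
\]
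\end{lemma}

\begin{proof}
Put $h=\partial_t\psi-\Lambda\psi$. By the chain rule, $\N(\Phi[\psi])=\mathcal F(s+\psi,x;\mathbf j)$, where $\mathbf j$ lists $\nabla^k\psi$ for $1\le k\le2m+2$, together with $h,\nabla h,\nabla^2h$. Since $\ub$ is a solution, $\mathcal F(\cdot\,;0)=0$. Each derivative of $\mathcal F$ in $\mathbf j$ is a sum of terms with a localized factor. Hence $\rho\mathcal F$ and its derivatives are bounded for bounded $\mathbf j$.

The part of $\mathcal F(s,x;\mathbf j)$ which is linear in $\mathbf j$ is $\LL J_2\psi$. For $\psi=e^{\lambda(\eta)t+i\eta\cdot y}$, both $h$ and $\LL J_2\psi$ are $O(|\eta|^3)$. So the coefficients of $\nabla\psi$ and $\nabla^2\psi$ vanish, and
\[
\LL J_2\psi=U_sh+\mathcal F_1,
\]
where $\mathcal F_1$ is linear in $\nabla h$, $\nabla^2h$ and the $\nabla^k\psi$ with $k\ge3$.

The part of $\mathcal F$ which is quadratic in $\nabla\psi$ alone has the form $(L(0)Z_{jk}-F_{jk})\partial_j\psi\,\partial_k\psi$. Here the $F_{jk}$ are real, localized and independent of $Z$. Put $Q_{jk}=\la U^*,F_{jk}\ra$, and use Proposition \ref{prop:Eig} to solve $L(0)Z_{jk}=F_{jk}-Q_{jk}U_s$. Then
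\[
\mathcal F=U_sr+\mathcal F_1+\mathcal F_2,\qquad \rho|\mathcal F_2|\le C\big(|\nabla\psi|^3+|\mathbf j||\mathbf j'|\big),
\]
where $\mathbf j'$ is $\mathbf j$ with $\nabla\psi$ omitted. The expression to be estimated is therefore
\[
\big[U_s(s+\psi)-U_s(s)\big]r+\big[\mathcal F_1(s+\psi)-\mathcal F_1(s)\big]+\mathcal F_2(s+\psi).
\]
Each bracket contributes a factor $|\psi|\le\delta$. Substitute $h=r+Q(\nabla\psi)$ and use the two properties of band-limited functions. Terms containing $r$ or its derivatives are at most $C\delta\|r\|_q$. Terms from $\mathcal F_1$ containing $\nabla^k\psi$, $k\ge3$, are at most $C\delta\|\nabla^3\psi\|_q$. The remaining terms are at most $CB_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Stab}]
\emph{Step 1: the integral equations.} We look for $u=\Phi[\psi]+w$, where $w=(J-J_2)\psi+v$ and
\[
\partial_t\psi=\lambda(D)\psi+\chi(D)Q(\nabla\psi)+g,\qquad \psi(t),g(t)\in\mathcal B .
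\]
Abbreviating $Q(\nabla\psi)$ to $Q$, we have $r=(\lambda(D)-\Lambda)\psi+(\chi(D)-1)Q+g$. A direct computation gives $\N(u)=\LL v+Jg-F$, where
\[
F=\big[f(x,\Phi+w)-f(x,\Phi)-f_u(x,\ub)w\big]-\big[\N(\Phi)-\LL J_2\psi+U_sQ\big]-\big[J\chi(D)Q-U_sQ\big].
\]
After eliminating $\partial_t\psi$, the quantity $F(t)$ is a function of $(\psi(t),v(t),g(t))$. It vanishes at $0$. On the ball $\|\psi\|_\infty+|v|_\infty+\|g\|_\infty\le2\delta$, its Lipschitz constant is $O(\delta)$, uniformly in $t$. So for small $\delta$, the equation $g=P(t)F$ determines $g$ as a Lipschitz function of $(\psi,v)$ on the ball of radius $\delta$. By \eqref{eq:Lin}, \eqref{eq:Lin2} and Lemma \ref{lem:Ans}, after absorbing a term $C\delta\|g\|_q$,
\begin{equation}\label{eq:F}
|F|_q+\|g\|_q\le C\delta\big(|v|_q+\|\nabla^3\psi\|_q\big)+CB_q,\qquad
\|r\|_q\le C\big(\|\nabla^3\psi\|_q+B_q+\|g\|_q\big).
\end{equation}

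Given a small $v_0$, consider the Volterra system
\begin{align*}
\psi(t)&=e^{t\lambda(D)}P(0)v_0+\int_0^te^{(t-t')\lambda(D)}\big(\chi(D)Q+g\big)(t')\,dt',\\
v(t)&=R(t,0)v_0+\int_0^tR(t,t')F(t')\,dt' .
\end{align*}
It has a unique continuous solution, with $\rho v(t)$ bounded and uniformly continuous, for as long as $\|\psi\|_\infty+|v|_\infty<\delta$. By \eqref{eq:Ident},
\[
J\psi+v=G(t,0)v_0+\int_0^tG(t,t')\big(F+J\chi(D)Q\big)(t')\,dt' .
\]
Hence $\LL v+Jg=F$ in the mild sense. Thus $u$ solves \eqref{eq:PDE} with
\[
u(0)=\ub(0)+v_0+\mathcal M[P(0)v_0],\qquad \mathcal M[\psi]:=\Phi[\psi]-\ub-J_2\psi .
\]
The map $\mathcal M$ vanishes to second order at $0$, and $|\mathcal M[\psi]|_q\le C\|\psi\|_\infty\|\psi\|_q$. By contraction, we can choose $v_0$ so that $u(0)=u_0$ and $|v_0|_q\le2\varepsilon_q$.

On bounded time intervals, all the iterations above preserve finiteness of the $q$-norms. They also preserve the property of vanishing as $|y|\to\infty$.

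\emph{Step 2: reduction to the size of $\psi$.} For $1\le q\le\infty$ and $0\le\ell\le n/2$, put
\begin{align*}
\E^0_{q,\ell}(t)&=\sup_{t'\le t}\la t'\ra^\ell\|\psi(t')\|_q,\\
\E_{q,\ell}(t)&=\sup_{t'\le t}\la t'\ra^\ell\Big(\sum_{k=0}^3\la t'\ra^{k/2}\|\nabla^k\psi(t')\|_q+\la t'\ra^{3/2}|v(t')|_q\Big).
\end{align*}
We work on an interval where $\E_{\infty,0}<\delta$. Suppose $\varepsilon_q<\infty$, and write $\E=\E_{q,\ell}(t)$. By \eqref{eq:F} and the product rule,
\begin{equation}\label{eq:Forcing}
\begin{gathered}
|F|_q+\|g\|_q\le C\delta\E\la t\ra^{-\ell-3/2},\qquad\|r\|_q\le C\E\la t\ra^{-\ell-3/2},\\
\|\nabla^jQ\|_q\le C\delta\E\la t\ra^{-\ell-1-j/2}\quad(j=0,1,2).
\end{gathered}
\end{equation}
The rapid decay of $R$ gives $|v|_q\le C(\varepsilon_q+\delta\E)\la t\ra^{-\ell-3/2}$. For $k=1,2,3$, Duhamel's formula from time $t/2$ gives
\begin{align*}
\|\nabla^k\psi(t)\|_q&\le C\la t\ra^{-k/2}\|\psi(t/2)\|_q+C\int_{t/2}^t\Big(\frac{\|\nabla^{k-1}Q(t')\|_q}{\la t-t'\ra^{1/2}}+\frac{\|g(t')\|_q}{\la t-t'\ra^{k/2}}\Big)dt'\\
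&\le C(\E^0_{q,\ell}+\delta\E)\la t\ra^{-\ell-k/2}.
\end{align*}
For small $\delta$, we conclude that
\begin{equation}\label{eq:Slave}
\E_{q,\ell}(t)\le C\big(\varepsilon_q+\E^0_{q,\ell}(t)\big).
\end{equation}

\emph{Step 3: the size of $\psi$.} Choose $\kappa>0$ with $|Q(\xi)|\le\kappa\,\xi\cdot\Sigma\xi$. The bounded functions $w_\pm=(e^{\pm\kappa\psi}-1)/\kappa$ satisfy $\pm\psi\le w_\pm\le C|\psi|$ and
\[
(\partial_t-\Lambda)w_\pm=e^{\pm\kappa\psi}\big(\pm Q\pm r-\kappa\nabla\psi\cdot\Sigma\nabla\psi\big)\le C|r| .
\]
Since $H_t>0$, it follows that for $0\le t_0<t$,
\begin{equation}\label{eq:CH}
|\psi(t)|\le C\,H_{t-t_0}*|\psi(t_0)|+C\int_{t_0}^tH_{t-t'}*|r(t')|\,dt' .
\end{equation}
Take $t_0=0$. By \eqref{eq:Forcing} and \eqref{eq:Slave},
\[
\E^0_{q,0}(t)\le C\varepsilon_q+C\int_0^t\la t'\ra^{-3/2}\E^0_{q,0}(t')\,dt'.
\]
The weight is integrable, so Gronwall's lemma and \eqref{eq:Slave} give
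\begin{equation}\label{eq:Eq0}
\E_{q,0}(t)\le C\varepsilon_q .
\end{equation}
For $q=\infty$ and $C\varepsilon_*<\delta/2$, continuity shows that $\E_{\infty,0}$ never reaches $\delta$. The solution is therefore global. All assertions now follow from \eqref{eq:Eq0}, \eqref{eq:Forcing} and $u=\Phi[\psi]+(J-J_2)\psi+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Decay}]
Note that $|u-\ub|_\infty\le C(\|\psi\|_\infty+|v|_\infty)$.

(a) Each $\psi(t_0)$ vanishes at infinity. Hence \eqref{eq:CH} gives $\limsup_{t\to\infty}\|\psi(t)\|_\infty\le C\la t_0\ra^{-1/2}$. Let $t_0\to\infty$.

(b) Put $\ell=n/(2q)$. For $t\ge1$, use \eqref{eq:CH} with $t_0=t/2$, and note that $\|H_{t/2}*|\psi(t/2)|\|_\infty\le C\varepsilon_qt^{-\ell}$ by \eqref{eq:Eq0}. For $t\le1$, use $\varepsilon_\infty\le C\varepsilon_q$. With \eqref{eq:Forcing} and \eqref{eq:Slave}, we find
\[
\E^0_{\infty,\ell}(t)\le C\varepsilon_q+C\int_0^t\la t'\ra^{-3/2}\E^0_{\infty,\ell}(t')\,dt'.
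\]
Thus $\E_{\infty,\ell}\le C\varepsilon_q$.

(c) We have $\E_{1,0}+\E_{\infty,n/2}\le C\varepsilon_1$. Since $n\ge1$, the function $h=\partial_t\psi-\Lambda\psi=Q+r$ satisfies
\[
\|h\|_1=O(\la t\ra^{-3/2}),\qquad\|h\|_\infty=O(\la t\ra^{-(n+3)/2}).
\]
In Duhamel's formula for $\partial_t-\Lambda$, the interval $[t/2,t]$ contributes $O(t^{-(n+1)/2})$. For fixed $t'$ and $\varphi\in L^1$, we have $t^{n/2}\|H_{t-t'}*\varphi-(\int\varphi)H_t\|_\infty\to0$. Dominated convergence on $[0,t/2]$ therefore gives
\[
\|\psi(t)-\mathfrak mH_t\|_\infty=o(t^{-n/2}),\qquad \mathfrak m=\int\psi(0)\,dy+\int_0^\infty\!\!\int h\,dy\,dt .
\]
Also $|u-\ub-\psi U_s|_\infty\le C(\|\psi\|_\infty^2+\|\nabla\psi\|_\infty+|v|_\infty)=o(t^{-n/2})$.

It remains to evaluate $\mathfrak m$. We have $\int h\,dy=\int(Q+g)\,dy$. This is $O(\varepsilon_1^2\la t\ra^{-3/2})$, by the bounds on $\nabla\psi$ and by \eqref{eq:Forcing} with $\delta=C\varepsilon_\infty$. Finally, $\int\psi(0)\,dy=|p|\int U^*\cdot v_0\,dx$ and $|v_0-(u_0-\ub(0))|_1\le C\varepsilon_1^2$.
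\end{proof}

\section{Preliminary Technical Estimates}\label{sec:Tech}

From now on, all linear arguments are carried out after conjugation by the weight. That is, we replace $\LL$ by $\rho\LL\rho^{-1}$, $W$ and $U_s$ by $\rho W$ and $\rho U_s$, and $W^*$ by $W^*/\rho$. Admissible then means bounded. The new operator has the same principal part, and its coefficients are functions on $\Cy$ with bounded derivatives of all orders. As $s\to\pm\infty$, it converges to $\partial_t$ minus the corresponding generator in (H).

We use two classical facts about such operators and their transposes; see \cite{Ei} and \cite[Chapter 9]{Fr}.
\begin{itemize}
\item[(P1)] The Green's function is smooth for $\tau>0$. It solves the equation in $(t,x)$ and the transposed equation in $(t',x')$, and it represents every solution of at most exponential growth. For $\tau$ in a bounded interval,
\[
|\partial_t^j\partial_x^\beta G|\le C\tau^{-j-(d+|\beta|)/2m}\exp\Big(-c\big(|x-x'|^{2m}/\tau\big)^{1/(2m-1)}\Big).
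\]
\item[(P2)] Distributional solutions with smooth right-hand side are smooth. Their derivatives on a space-time ball are bounded by their $L^2$ norm on a larger ball, together with finitely many derivatives of the right-hand side.
\end{itemize}

We first show that $\LL$ becomes exponentially stable when damped near the front.

\begin{lemma}\label{lem:Damp}
Assume (H). There is a non-zero $V=V(s)\ge0$ in $C_c^\infty(\R)$ such that the Green's function $G_0$ of $\LL+V$ satisfies $|G_0|\le Ce^{-c(\tau+|x-x'|)}$ for $\tau\ge1$.
\end{lemma}

\begin{proof}
Measure a kernel by the submultiplicative norm $\sup_x\int|\cdot|\,dx'$. Choose $t_1$ so that both limiting semigroups have norm at most $1/4$ at time $t_1$. Then choose $K_1>0$ with $e^{-K_1t_1}\sup_t\|G(t+t_1,t)\|\le1/4$. Let $V=K_1\chi_0(s/l)$, where $0\le\chi_0\le1$ is a cutoff equal to $1$ near $0$.

We claim that $\sup_t\|G_0(t+t_1,t)\|\le1/2$ for large $l$. Otherwise, the inequality fails at points $(t_l,x_l)$ with $l\to\infty$. Translate in time and by a lattice vector so that $t_l=0$ and $x_l\in[0,1]^d$. This replaces $s$ by $s+\sigma_l$ in the coefficients and leaves the principal part unchanged.

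Along a subsequence, one of two things happens. If $\sigma_l$ converges, the operators converge locally to a time translate of $\LL+K_1$. If $\sigma_l\to\pm\infty$, they converge locally to a limiting operator plus a non-negative constant. By Duhamel's formula and (P1), the kernels at time $t_1$ converge in $L^1(dx')$, uniformly for $x\in[0,1]^d$. In either case the limit has norm at most $1/4$, a contradiction.

By (P1), the norm remains at most $3/4$ if we insert the weight $e^{c|x-x'|}$ with $c$ small. We iterate this bound and compose with one unit time step, for which (P1) gives a pointwise estimate.
\end{proof}

For $F$ on $\Cy$, define
\begin{equation}\label{eq:T}
(T(\omega,\gamma)F)(s,x)=\int_{t'<t}\int_{\R^d}G_0(t,x;t',x')\,e^{-\gamma\tau-i\omega\cdot(x-x')}F(s',x')\,dx'\,dt' .
\end{equation}
This is a function on $\Cy$, because $G_0$ is invariant under simultaneous translation of both points by $(p\cdot k,k)$, $k\in\Z^d$. Let $X_w=\{F:wF\in L^2(\Cy)\}$, where $w$ is one of $1$, $e^{\pm as}$, $e^{\pm a|s|}$.

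We have $|s-s'|\le\tau+|p||x-x'|$. Schur's test therefore gives $a>0$ such that $T$ is bounded and holomorphic on each $X_w$ for $|\Im\omega|<a$ and $\Re\gamma>-a$. Its norm tends to $0$ as $\gamma\to+\infty$. It is the inverse of $L(\omega)+\gamma+V$ on the maximal domain. Indeed, a homogeneous solution has small exponential growth by (P2), and we see that it vanishes by representing it from time $t'$ and letting $t'\to-\infty$.

\begin{lemma}\label{lem:Fred}
Let $|\Im\omega|<a$ and $\Re\gamma>-a$. Every solution of $(L(\omega)+\gamma)W=0$ which is admissible, or lies in some $X_w$, is localized. If there is no non-zero solution, then $L(\omega)+\gamma$ is invertible on every $X_w$. The inverses agree and are holomorphic near $(\omega,\gamma)$.
\end{lemma}

\begin{proof}
The operator $TV$ is compact on $X_w$. Indeed, the part of \eqref{eq:T} with $\tau\le\tau_0$ has norm $O(\tau_0)$, and the rest of $TV$ is Hilbert--Schmidt. The equation $(L(\omega)+\gamma)W=F$ is equivalent to $(1-TV)W=TF$, so the Fredholm alternative applies.

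A homogeneous solution satisfies $W=TVW$. It therefore lies in $X_{e^{a|s|}}$, and it is localized by (P2). Admissible functions lie in $X_{e^{-a|s|}}$. The inverses $(1-TV)^{-1}T$ agree on $X_{e^{a|s|}}$, which is dense in each $X_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Eig}]
By the analytic Fredholm theorem and (S2), $0$ is an isolated, algebraically simple eigenvalue of $L(0)$ on each $X_w$. For small $\omega$, the Riesz projection
\[
\Pi(\omega)=\frac1{2\pi i}\oint(L(\omega)+\gamma)^{-1}d\gamma
\]
is therefore holomorphic and of rank one. Put $W(\omega)=\Pi(\omega)U_s$, write $\Pi(\omega)=W(\omega)\la W^*(\omega),\cdot\ra$, and let $-\lambda(\omega)$ be the eigenvalue. Since $\Pi$ is bounded on both spaces $X_{e^{\pm a|s|}}$, both $W$ and $W^*$ are bounded in $X_{e^{a|s|}}$. The pointwise bounds follow from (P2) and Cauchy's estimates. The conjugation property holds because $\LL$ is real. The last assertion follows from the Fredholm alternative in $X_{e^{a|s|}}$ and (P2).
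\end{proof}

This proof also shows that
\begin{equation}\label{eq:Pole}
(L(\omega)+\gamma)^{-1}-\frac{\Pi(\omega)}{\gamma-\lambda(\omega)}\quad\text{is holomorphic near }(0,0).
\end{equation}
By \eqref{eq:Gauge}, for small $\eta$ and $\sigma$ we have
\begin{equation}\label{eq:Gauge2}
\lambda(\eta+\sigma p)=\lambda(\eta)-i\sigma,\qquad \Pi(\eta+\sigma p)=e^{i\sigma s}\Pi(\eta)e^{-i\sigma s}.
\end{equation}

\section{Proofs of Lemmas \ref{lem:Dec} and \ref{lem:Ker} and Proposition \ref{prop:Inst}}\label{sec:Key}

The idea is to regard $G$, acting on functions of space and time, as an operator-valued convolution on $\Z^d$. Its symbol has a single singular point, near which we integrate out the direction $p$ exactly.

\begin{proof}[Proof of Lemma \ref{lem:Dec}]
\emph{Step 1: Fourier representation.} In the coordinates $(s,x)$, space-time is the union of the strips $\R\times(k+[0,1)^d)$, $k\in\Z^d$. We identify each strip with $\Cy$. Put
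\[
\mathcal R(\omega,\gamma)=e^{i\omega\cdot x}(L(\omega)+\gamma)^{-1}e^{-i\omega\cdot x},\qquad x\in[0,1)^d .
\]
This is $2\pi\Z^d$-periodic in $\omega$. For large $\gamma$, the inverse is given by \eqref{eq:T} with $G$ in place of $G_0$. By Fourier inversion, the block of $e^{-\gamma\tau}G$ from strip $k'$ to strip $k$ is then
\begin{equation}\label{eq:Bloch}
\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{i\omega\cdot(k-k')}\,\mathcal R(\omega,\gamma)\,d\omega .
\end{equation}
Tested against compactly supported functions, both sides are real-analytic in $\gamma>0$, by (S1) and Lemma \ref{lem:Fred}. The identity therefore holds for all $\gamma>0$.

\emph{Step 2: removing the pole.} Write $\omega=\eta+\sigma p$ with $\eta\in p^\perp$. Let $\chi_1$ be a cutoff of small support, equal to $1$ for $|\sigma|\le\sigma_0$. Take the support of $\chi$ so small that $|\lambda(\eta)|\le\sigma_0/2$ there. On $[-\pi,\pi]^d$, write
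\[
\mathcal R(\omega,\gamma)=\chi(\eta)\chi_1(\sigma)\,\frac{e^{i\omega\cdot x}\Pi(\omega)e^{-i\omega\cdot x}}{\gamma-\lambda(\omega)}+E(\omega,\gamma).
\]
By \eqref{eq:Pole} and (S1), $E$ is smooth on $(\R^d/2\pi\Z^d)\times[0,1]$, with values in the bounded operators on each of $X_{e^{\pm as}}$.

As $\gamma\downarrow0$, its contribution to $G$ thus converges to an operator $G_E$ whose blocks are $O(\la k-k'\ra^{-M})$ on both of these spaces. Consider unit balls about $(t',x')$ and $(t,x)$. The $L^2$ operator norm of $G_E$ between them is $O(\la x-x'\ra^{-M}e^{-a|s-s'|})$. Since $\tau\le|s-s'|+|p||x-x'|$, this is $O((\tau+|x-x'|)^{-M})$.

\emph{Step 3: the pole.} We have $d\omega=|p|\,d\eta\,d\sigma$ and $p\cdot(x-x')+s-s'=\tau$. By \eqref{eq:Gauge2}, the pole contributes the kernel
\[
\frac{|p|}{(2\pi)^n}\int\chi(\eta)e^{i\eta\cdot(y-y')}\,W(\eta;s,x)W^*(\eta;s',x')^\top
\bigg[\frac1{2\pi}\int\frac{\chi_1(\sigma)e^{(\gamma+i\sigma)\tau}}{\gamma+i\sigma-\lambda(\eta)}\,d\sigma\bigg]d\eta .
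\]
For $\tau>0$, the bracket equals $e^{\tau\lambda(\eta)}-k_\gamma(\tau,\eta)$, where $k_\gamma$ is the same integral with $1-\chi_1$ in place of $\chi_1$. The first term gives $G_c$.

In $k_\gamma$, the denominator has modulus at least $|\sigma|/2$. Integration by parts in $\sigma$ shows that, for $\tau\ge1/2$, we have $k_\gamma\to k_0$ locally uniformly and $|\partial_\eta^\beta k_0|\le C_{M,\beta}\tau^{-M}$. The contribution of $k_0$ is therefore
\[
O\big(\tau^{-M}\la y-y'\ra^{-M}e^{-a|s|-a|s'|}\big).
\]
This is $O((\tau+|x-x'|)^{-M})$, because $|p\cdot(x-x')|\le\tau+|s|+|s'|$.

\emph{Step 4: pointwise bounds.} Let $\tau\ge1$. We have shown that the $L^2$ operator norm of $R=G-G_c$, between the balls of radius $1/4$ about $(t',x')$ and $(t,x)$, is $O((\tau+|x-x'|)^{-M})$. Now $R$ solves the homogeneous equation in $(t,x)$. So (P2) and duality give the same bound for the $L^2$ norm of $R(t,x;\cdot)$ on the first ball. Since $R$ solves the transposed equation in $(t',x')$, a second application of (P2) completes the proof.
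\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Ker}]
Put $\tilde\lambda(\zeta)=\lambda(\zeta)-i\alpha\cdot\zeta$, so that $I=(2\pi)^{-n}\int\mu\,e^{i\eta\cdot z+\tau\tilde\lambda}d\eta$.

(i) The case $\tau\le1$ is immediate. For $\tau\ge1$, substitute $\eta=\xi/\sqrt\tau$. By \eqref{eq:ReLambda}, the functions $\tau^{k/2}\mu(\xi/\sqrt\tau)e^{\tau\tilde\lambda(\xi/\sqrt\tau)}$ form a bounded set in the Schwartz class. Hence so do their Fourier transforms.

(ii) Let $0\le\vartheta\le1$ be a smooth cutoff, supported where $\mu$ is holomorphic and equal to $1$ for $|\eta|\le r_1$. In both $I$ and
\[
H_\tau(y)=(2\pi)^{-n}\int e^{i\eta\cdot z-\tau\eta\cdot\Sigma\eta}d\eta,
\]
deform the contour to $\zeta=\eta+i\kappa_1\vartheta(\eta)z/\tau$, where $0<\kappa_1\le1/(2K)$ is small. By \eqref{eq:ReLambda}, both exponentials have modulus at most
\[
\exp\big(-\theta\tau|\eta|^2-\kappa_1\vartheta|z|^2/(2\tau)\big)\le\exp\big(-\theta\tau|\eta|^2/2-c|z|^2/\tau\big).
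\]
Here we used that $\tau|\eta|^2\ge r_1^2|z|^2/\tau$ wherever $\vartheta<1$. The integrands of $I$ and $\mu(0)H_\tau$ differ by at most $C(|\zeta|+\tau|\zeta|^3)$ times this bound. The Jacobian is bounded and $|\zeta|\le|\eta|+|z|/\tau$. Integrating in $\eta$ gives $C\tau^{-(n+1)/2}e^{-c|z|^2/(2\tau)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Inst}]
By Lemma \ref{lem:Fred} and compactness of the torus, there is a largest $\gamma_*>0$ admitting a non-zero solution $W$ for some real $\omega$. For $\gamma=3\gamma_*/2$, formula \eqref{eq:Bloch} holds with $\mathcal R$ smooth. As in Steps 2 and 4 above, we obtain $|G(t,t')v|_\infty\le Ce^{3\gamma_*\tau/2}|v|_\infty$.

Let $w$ be the real or imaginary part of $e^{\gamma_*t+i\omega\cdot x}W$, in the original variables, and take $u_0=\ub(0)+\varepsilon w(0)$. Duhamel's formula and a continuity argument give
\[
|u(t)-\ub(t)-\varepsilon w(t)|_\infty\le C(\varepsilon e^{\gamma_*t})^2
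\]
as long as $\varepsilon e^{\gamma_*t}$ is small.

Pick $(s_0,x_0)$ with $W(s_0,x_0)\ne0$. At each of the arbitrarily large times $t=s_0+p\cdot(x_0+k)$, one of the two choices of $w$ has $|w(t)|_\infty\ge ce^{\gamma_*t}$. Take $\varepsilon=\delta e^{-\gamma_*t}$ with $\delta$ small and fixed. Then $|u(t)-\ub(t)|_\infty\ge c\delta-C\delta^2>0$.
\end{proof}

\section{Examples}\label{sec:Ex}

\subsection{Monotone Fronts of Scalar Equations}

For scalar equations of second order, no spectral assumption beyond (H) is needed. Comparison methods give qualitative convergence for bistable fronts; see \cite{Sh} and its references. The additional information here is the rate, together with the profile in Theorem \ref{thm:Decay}(c).

\begin{theorem}\label{thm:Scalar}
Let $N=m=1$. A pulsating front which satisfies (H) and $U_s>0$ is spectrally stable.

Suppose moreover that $\ub(-t_*)\le u_0\le\ub(t_*)$ for some $t_*>0$, and that $(u_0-\ub(0))^\sharp$ vanishes at infinity. Then, without any smallness assumption, $|u(t)-\ub(t)|_\infty\to0$. If $\varepsilon_q<\infty$, this quantity is $O(t^{-(d-1)/(2q)})$.
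\end{theorem}

\begin{proof}
Let $\mathcal K(\omega,\gamma)=\sqrt V\,T(\omega,\gamma)\sqrt V$, a compact operator on $L^2(\{V>0\})$. A non-zero admissible solution of $(L(\omega)+\gamma)W=0$ gives the non-zero fixed vector $\varphi=\sqrt VW$. For $x,x'\in[0,1)^d$, the kernel of $\mathcal K(\omega,\gamma)$ is
\[
\sqrt{V(s)V(s')}\sum_{k:\,p\cdot k<\tau}G_0(t,x;t'+p\cdot k,x'+k)\,e^{-\gamma(\tau-p\cdot k)-i\omega\cdot(x-x'-k)} .
\]
By the strong maximum principle, $G_0>0$. Jentzsch's theorem \cite[Theorem V.6.6]{Sc} thus applies to $\mathcal K_0=\mathcal K(0,0)$. Its spectral radius is a simple eigenvalue, and $\mathcal K_0^\top$ has a corresponding positive eigenfunction $\varphi^*$. Since $\sqrt VU_s$ is a positive fixed vector, the spectral radius is $1$, and $U_s$ spans the kernel of $L(0)$.

If $L(0)W=U_s$, then $(1-\mathcal K_0)\sqrt VW=\sqrt V\,TU_s>0$. Pairing with $\varphi^*$ gives a contradiction. This proves (S2).

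Choose $k_0$ such that $\tau-p\cdot k\ge1$ for $k=k_0,k_0+e_1,\dots,k_0+e_d$, whenever $s,s'\in\operatorname{supp}V$. For bounded $\gamma$, the moduli of these $d+1$ terms lie between positive constants. Their phases depend on $k$ only through $e^{i(\omega+p\Im\gamma)\cdot k}$. Put $\Delta=\operatorname{dist}(\omega+p\Im\gamma,2\pi\Z^d)$. The kernels then satisfy
\[
|\mathcal K(\omega,\gamma)|\le\mathcal K(0,\Re\gamma)-c\Delta^2\sqrt{V(s)V(s')}.
\]
For a fixed vector $\varphi\neq0$ of $\mathcal K(\omega,\gamma)$, pairing $|\varphi|$ with $\varphi^*$ yields
\[
c\Delta^2\la\varphi^*,\sqrt V\ra\la\sqrt V,|\varphi|\ra\le\big\la\varphi^*,(\mathcal K(0,\Re\gamma)-\mathcal K_0)|\varphi|\big\ra .
\]
The right side is negative if $\Re\gamma>0$ and zero if $\Re\gamma=0$. This proves (S1), and also that $\Re\lambda(\eta)\le0$. Now take $\omega=\eta\in p^\perp$ small, $\gamma=\lambda(\eta)$ and $\varphi=\sqrt VW(\eta)$. Then $\Delta\ge|\eta|$, so $c|\eta|^2\le C|\Re\lambda(\eta)|$. Hence $\Sigma$ is positive definite.

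We turn to large data. By comparison, $\ub(t-t_*)\le u(t)\le\ub(t+t_*)$. Thus $u-\ub$ solves a linear equation with bounded coefficients. Its decay at transverse infinity and the finiteness of its $q$-norm persist for all finite times.

Suppose that $|(u(t)-\ub(t+\Theta))_+|_\infty\to0$ for some $\Theta\in(0,t_*]$; this holds for $\Theta=t_*$. Let $\Theta'=\max(\Theta-c\varepsilon_*,0)$ with $c$ small. For large $t_0$, the datum $\max(u(t_0),\ub(t_0+\Theta'))$ is within $\varepsilon_*$ of $\ub(t_0+\Theta')$. The difference is at most $(u(t_0)-\ub(t_0))_+$, so it vanishes at transverse infinity. Theorem \ref{thm:Decay}(a) and comparison show that $\Theta'$ has the same property as $\Theta$.

After finitely many steps we reach $\Theta=0$. The lower bound is obtained in the same way. The rate follows by applying Theorem \ref{thm:Decay}(b) from a late time.
\end{proof}

With $b=0$, the theorem covers every monotone moving front between two linearly stable states. It also covers the combustion equation
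\[
\partial_tu=\nabla\cdot(A(x)\nabla u)+\mathbf v(x)\cdot\nabla u+f(x,u).
\]
Here $A$ is symmetric and positive definite, and $\mathbf v$ is divergence-free with mean zero. We assume $f=0$ for $u\le\theta_0$, $f>0$ for $\theta_0<u<1$, $f(x,1)=0$ and $f_u(x,1)<0$, where $0<\theta_0<1$. By \cite{BH}, there is a front with $u_-=0$, $u_+=1$ and $U_s>0$ in every direction.

Let us check (H). The state $u_+$ is stable by the maximum principle. Let $k(b)$ and $\phi_b>0$ be the principal periodic eigenvalue and eigenfunction of $e^{bp\cdot x}\A e^{-bp\cdot x}$. The assumptions on $\mathbf v$ give $k(0)=k'(0)=0$. So $k(b)<b$ for small $b>0$, which is the required decay at $u_-$.

Finally, $e^{bs}\phi_b$ is a strict supersolution of $\partial_t-\A$, while $\ub$ is a solution of this linear equation on a half-cylinder $s\le s_0$. The difference $U-Ce^{bs}\phi_b$ tends to $0$ as $s\to-\infty$, is non-positive at $s=s_0$ for large $C$, and has no interior maximum. Hence $U\le Ce^{bs}\phi_b$ there, and (H) holds.

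\subsection{Fronts and Pulses of Systems in Weakly Periodic Media}

\begin{theorem}\label{thm:Persist}
Let $\ub$ be spectrally stable with $b=0$, and let $f_1$ be smooth and periodic in $x$. For all small $\mu$ and all directions near $p/|p|$, the system with nonlinearity $f+\mu f_1$ has a spectrally stable pulsating front in that direction.
\end{theorem}

\begin{proof}
Choose $K_2$ so large that the Green's function $\Gamma(\tau,x,x')$ of $\partial_t-\A+K_2$ decays exponentially. Define $S_p(\omega,\gamma)$ by \eqref{eq:T} with $\Gamma$ in place of $G_0$.

With $s'$ as the variable of integration, $p$ enters only through $\tau=s-s'+p\cdot(x-x')$. By (P1), the kernel $(x-x')\partial_\tau\Gamma$ is integrable in $(\tau,x-x')$, and it is continuous away from $(0,0)$. So $S_p(\omega,\gamma)$ is $C^1$ in $p$ in operator norm, both on $L^2(\Cy)$ and on $X=C([-\infty,\infty]\times\R^d/\Z^d;\R^N)$, complexified when necessary.

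Write $S_p=S_p(0,0)$ and $B=f_u(x,U)$. Front profiles are zeros of the $C^1$ map
\[
\Psi(U,p,\mu)=U-S_p\big(f(x,U)+\mu f_1(x,U)+K_2U\big)\in X .
\]
At the given front, with $T=T(0,0)$,
\[
\partial_U\Psi=S_pL(0)=\big(1-S_p(B+K_2-V)\big)(1-TV).
\]
The operator $T$ preserves $X$, by the convergence of kernels used in Lemma \ref{lem:Damp}. The first factor has inverse $1+T(B+K_2-V)$, and $TV$ is compact. So $\partial_U\Psi$ has index $0$. By (S2), its range has codimension one and does not contain $S_pU_s$.

The derivative of $\Psi$ under dilation of $p$ is
\[
S_p\LL\big((s-t)U_s\big)=S_pL(0)(sU_s)-S_pU_s,
\]
which therefore lies outside this range. The implicit function theorem gives a front for each nearby direction and each small $\mu$, with $(U,p)$ close to the original pair. Hypothesis (H) persists because $f_u(x,u_\pm)$ changes little.

On $L^2(\Cy)$, we have
\[
(L(\omega)+\gamma)^{-1}=\big(1-S_p(\omega,\gamma)(B+K_2)\big)^{-1}S_p(\omega,\gamma),
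\]
and this depends continuously on $(p,B,\omega,\gamma)$. For real $\omega$ and $\gamma\ge0$, invertibility thus persists outside a small neighborhood of $2\pi\Z^d\times\{0\}$. Near $(0,0)$ there is a single simple eigenvalue $\lambda(\omega)$, uniformly close to the original one on a complex ball. It vanishes at $0$, since the new $U_s$ lies in the kernel. So (S2) holds, and $\Re\lambda(\eta)\le-c|\eta|^2$ on a fixed ball. With \eqref{eq:Gauge2}, this gives (S1).
\end{proof}

To apply this theorem, let the coefficients be constant and let $U=U(s)$ be a moving planar wave with linearly stable limits. Expand $W$ in a Fourier series in $x$ and use \eqref{eq:Gauge}. Each mode gives a solution $e^{\lambda t+i\eta\cdot y}w(s)$, with $(\lambda,\eta)=(0,0)$ only when $\gamma=0$ and $\omega+2\pi k=0$. Our definition therefore reduces to the usual transverse spectral stability of \cite{Ka,RW}.

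For $\partial_tu=\Delta u+f(u)$, this follows from spectral stability in one dimension, since the transverse frequency shifts the spectrum by $-|\eta|^2$. The fast FitzHugh--Nagumo pulses of \cite{CJ} are an example without a comparison principle. By compactness of the sphere, a sufficiently small periodic perturbation of such a system has pulsating waves in every direction, and Theorems \ref{thm:Green}, \ref{thm:Stab} and \ref{thm:Decay} apply to all of them.

\end{document}
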